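\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\gh}{\operatorname{gh}}
\newcommand{\ad}{\operatorname{ad}}

\title[Weak Poisson bracket from a Lagrange structure]
{A short derivation of the weak Poisson bracket\\ from a Lagrange structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sharapov's theorem that the total BRST charge of a local, not necessarily variational, gauge system generates a weak Poisson structure, provided that the descendent presymplectic form is equivalent to its leading part. One operator identity yields the nilpotency of the BRST vector field, its descendent Hamiltonian and the descendent master equation. A shift of the sources turns this equation into the generalized Jacobi identities. The passage from the BV master action to the BFV charge is covered by the same argument. An example shows that the assumption on the presymplectic form is not automatic.
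\end{abstract}

\maketitle

\section{Introduction}

Field equations that do not come from an action can still be quantized if they carry an additional structure. In the space-time picture this is a Lagrange structure \cite{KazLS}, encoded in a total BRST charge $\Omega$. In the phase-space picture it is a weak Poisson structure \cite{LS}, encoded in a functional $S$ of ghost number two. Each functional obeys a master equation and generates a sequence of multibrackets.

Sharapov related the two pictures first through the Peierls bracket \cite{Sh0} and then by a local construction \cite{Sh1}. The latter assigns to $\Omega$ a presymplectic form $\omega_1$ and an $(n-1)$-form $\Sigma$, where $n$ is the dimension of space-time. The main result of \cite{Sh1}, obtained in its Sec.~4.3 and summarized in its Remark~4.1, assumes that a formal change of variables reduces $\omega_1$ to its leading part. It asserts that the integral of $\Sigma$ over a Cauchy hypersurface then generates a weak Poisson structure, and hence a Lie bracket of physical observables.

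The original proof passes through several stages. The BRST vector field is shown to square to zero and to preserve $\omega_1$, a Hamiltonian for it is shown to exist, and this Hamiltonian is identified with $\Sigma$. The descent is then repeated one degree lower to obtain the master equation for $\Sigma$. These steps quote the exactness of the rows of the variational bicomplex, the triviality of its ``$\delta$ modulo $d$'' cohomology and the uniqueness of source forms. The Jacobi identity for Hamiltonian forms is checked by a separate computation, and the multibrackets are supplied by Voronov's theorem on derived brackets \cite{Vor1}. The descent was revisited in \cite{Sh2}. For variational systems it belongs to the BV--BFV formalism of \cite{CMR}; see \cite{MSW}, \cite{Gr}, \cite{SS} for treatments in terms of local forms. We know of no other proof of the complete statement.

The aim of this paper is to prove the same theorem with fewer steps and without quoting any of these results. Two observations make this possible. First, it pays not to establish $[Q,Q]=0$ in advance. If this term is kept, the Cartan calculus gives
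$$
i_{[Q,Q]}\omega=2d(\delta\Sigma-i_Q\omega_1)\,.
$$
The left-hand side contains no derivatives of the variations of fields. A look at the highest derivatives then shows both that $Q$ squares to zero and that $\Sigma$ is its Hamiltonian. There is no invariance to check and no Hamiltonian to construct or identify. Second, the master equation survives changes of variables. This fact is needed anyway to use the hypothesis of the theorem. Applied once more, to a shift of the sources, it gives all the generalized Jacobi identities at once.

The individual tools are known, and our contribution is the route through them. With $Q^2=0$ assumed, the operator identity we use appears in the proof of \cite[Proposition~2.2]{Sh1}. The descendent master equation is deduced from $Q^2=0$ by a ghost number count in \cite{Sh2}, and contraction with an Euler field is a device of Roytenberg \cite{Roy}. The shift of sources is suggested by Voronov's Hamilton--Jacobi description of derived brackets \cite{Vor2}, and auxiliary odd constants are used as in \cite{Vor1}. Lemma~\ref{order} is an elementary case of horizontal acyclicity \cite{Takens}, \cite{Anderson}, proved by induction on the order as in \cite{Wald}.

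Sec.~\ref{S2} contains the two general propositions. Sec.~\ref{S3} applies the second of them to the BV formalism. The main theorem is stated and proved in Sec.~\ref{S4}, which ends with an example concerning its hypothesis. Appendix~\ref{A} fixes the sign conventions and proves the lemma on highest derivatives.

\section{Hamiltonian forms and the descendent gauge system}\label{S2}

Let $E\to M$ be a $\mathbb Z$-graded supervector bundle over an $n$-dimensional manifold. We write $\Lambda^{p,q}$ for the forms on $J^\infty E$ of vertical degree $p$ and horizontal degree $q$, and $\delta$, $d$ for the corresponding differentials. A tilde denotes the Grassmann parity and $\gh$ the ghost number. The definitions in this section are those of \cite{Sh1}.

\subsection{Hamiltonian forms}
Fix a foliation $\mathcal F$ of $M$, and let $\mathcal I\subset\Lambda$ be the ideal generated by the $1$-forms on $M$ that vanish on the leaves. The sign $\simeq$ means equality modulo $\mathcal I+d\Lambda$. The trivial foliation, with $\mathcal I=0$, is allowed. A vertical vector field $X$ is \textit{$\mathcal F$-evolutionary} if $[i_X,d]$ takes values in $\mathcal I$. By (\ref{cartan}) such fields form a Lie algebra, and the operators $\delta$, $i_X$, $L_X$ respect $\simeq$.

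Let $G$ be the evolutionary Euler field that counts the ghost number. For $A\in\Lambda^{0,q}$ we have $i_G\delta A=\gh(A)A$, and so
\begin{equation}\label{euler}
\delta A\simeq0\,,\quad \gh A\neq0\qquad\Longrightarrow\qquad A\simeq 0\,.
\end{equation}

Given a $\delta$-closed form $\omega\in\Lambda^{2,q}$, call $A\in\Lambda^{0,q}$ \textit{Hamiltonian} if $i_{X_A}\omega\simeq\delta A$ for some $\mathcal F$-evolutionary field $X_A$. Put $|A|=\widetilde X_A=\widetilde A+\widetilde\omega$ and
$$
(A,B)=(-1)^{|A|}i_{X_A}i_{X_B}\omega\,.
$$
The definition and the commutativity of contractions give
\begin{equation}\label{br}
(A,B)\simeq(-1)^{|A|}L_{X_A}B\,,\qquad (A,B)\simeq-(-1)^{|A||B|}(B,A)\,.
\end{equation}
Thus the class of $(A,B)$ depends only on the classes of $A$, $B$ and $\omega$.

If $\varepsilon$ is an auxiliary odd constant, then $X_{\varepsilon A}=-\varepsilon X_A$. Hence $(\varepsilon A,B)\simeq\varepsilon(A,B)$ and $(A,\varepsilon B)\simeq(-1)^{|A|}\varepsilon(A,B)$. After adjoining such constants, it is therefore enough to check a multilinear statement about brackets on arguments with $|A|=0$. Extracting the constants restores the Koszul signs for the parity $|\cdot|$.

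\subsection{Changes of variables}
Let $Y$ be an even $\mathcal F$-evolutionary field for which $T=e^{L_Y}$ makes sense as a formal series. Below, $Y$ will either raise the degree in the sources or be proportional to a formal parameter.

\begin{proposition}\label{change}
The operator $T$ maps the Hamiltonian forms of $\omega$ bijectively onto those of $T\omega$ and intertwines their brackets. If $Y$ is the field of a Hamiltonian form, then $T\omega\simeq\omega$.
\end{proposition}

\begin{proof}
The operators $T^{\pm1}$ respect $\simeq$ and commute with $\delta$. By (\ref{cartan}), $Ti_Z=i_{Z'}T$ with $Z'=e^{\ad Y}Z$. So $T$ carries the definitions for $\omega$ into those for $T\omega$. If $i_Y\omega\simeq\delta A$, then $L_Y\omega=\delta i_Y\omega\simeq0$.
\end{proof}

\subsection{Descent of the master equation}
Let the fields come in conjugate pairs, with the canonical form
\begin{equation}\label{can}
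\omega=\delta\bar\Phi_A\wedge\delta\Phi^A\wedge d^nx\,,\qquad \gh\omega\in\{-1,0\}\,.
\end{equation}
Let $H\in\Lambda^{0,n}$ have parity $\widetilde\omega+1$ and ghost number $\gh\omega+1$. The Euler--Lagrange derivatives of $H$ are, up to signs, the components of an odd evolutionary field $Q$ of ghost number $1$. The first variation formula and the master equation for $\int_M H$ read, respectively,
\begin{equation}\label{data}
i_Q\omega=\delta H+d\theta_1\,,\qquad \tfrac12\, i_Q^2\omega=d\Sigma
\end{equation}
for some $\theta_1\in\Lambda^{1,n-1}$ and $\Sigma\in\Lambda^{0,n-1}$. We take any such forms that are homogeneous in parity and ghost number. The \textit{descendent presymplectic form} is $\omega_1=\delta\theta_1$. From now on, Hamiltonian forms and round brackets refer to $\omega_1$.

\begin{proposition}\label{descent}
Equations (\ref{data}) imply
$$
Q^2=0\,,\qquad i_Q\omega_1\simeq\delta\Sigma\,,\qquad(\Sigma,\Sigma)\simeq0\,.
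$$
This holds with $\mathcal I=0$, and hence for every foliation.
\end{proposition}

\begin{proof}
Since $Q$ is odd, $i_Q$ is even and $L_Q=i_Q\delta-\delta i_Q$. Therefore
\begin{equation}\label{key}
i_{[Q,Q]}=[L_Q,i_Q]=2\,i_Q\delta i_Q-\delta i_Q^2-i_Q^2\delta\,.
\end{equation}
Apply this to $\omega$. As $\delta\omega=0$, $\delta i_Q\omega=-d\omega_1$ and $\delta i_Q^2\omega=-2d\delta\Sigma$, we get
$$
i_{[Q,Q]}\omega=2d(\delta\Sigma-i_Q\omega_1)\,.
$$
By (\ref{can}) the left-hand side is a source form, so Lemma~\ref{order} shows that $\delta\Sigma-i_Q\omega_1$ is $d$-exact. Consequently $i_{[Q,Q]}\omega=0$, which for the form (\ref{can}) means $[Q,Q]=0$.

Now apply (\ref{key}) to $\omega_1$. Since $\delta\omega_1=0$ and $\delta i_Q\omega_1\simeq0$, all that remains is $\delta i_Q^2\omega_1\simeq0$. The form $(\Sigma,\Sigma)=-i_Q^2\omega_1$ has ghost number $\gh\omega+3\neq0$, so it is trivial by (\ref{euler}).
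\end{proof}

\begin{rem}
The general gauge systems of \cite[Sec.~2.3]{Sh1} are covered too, although we shall not need them. There $\omega$ is any $\delta$-closed $(2,q)$-form, and one is given $Q^2=0$ and the first equation in (\ref{data}). Then (\ref{key}) gives $\delta i_Q^2\omega=-2d\,i_Q\omega_1$. If $r=\gh\omega+2\neq0$, contraction with $G$ yields the second equation in (\ref{data}) with $\Sigma=r^{-1}i_Gi_Q\omega_1$. The proof above then gives $i_Q\omega_1\simeq\delta\Sigma$ and, for $r\neq-1$, also $(\Sigma,\Sigma)\simeq0$.
\end{rem}

\section{The BFV charge from the BV master action}\label{S3}

In the BV formalism the $\bar\Phi_A$ are the antifields, $\omega$ is odd of ghost number $-1$, and $H$ is the density of the master action. Then $\omega_1$ is even of ghost number $0$, and $\Sigma$ is odd of ghost number $1$. Let $\mathcal F$ be a foliation by Cauchy hypersurfaces. Integrals over a leaf are evaluated on fields with compact support along it.

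\begin{corollary}[\cite{Sh1}, Sec.~3.3]
For a leaf $C$, the functional $\int_C\Sigma$ generates the BRST differential with respect to $\omega_1$ and obeys the BFV master equation. Its density is a conserved current.
\end{corollary}

Indeed, the first statement is Proposition~\ref{descent} integrated over $C$. The second holds because $d\Sigma=\frac12i_Q^2\omega$ vanishes on the zero locus of $Q$.

\section{The weak Poisson structure from the total BRST charge}\label{S4}

\subsection{Momentum and polyvector degrees}
Now let the form (\ref{can}) be even of ghost number $0$. The $\bar\Phi_A$ are called \textit{sources}, and the \textit{momentum degree} counts the sources, their derivatives and their variations. Forms and vector fields are formal series in this degree. The operators $d$, $\delta$ and the ideal $\mathcal I$ are homogeneous, so every relation $\simeq$ can be read degree by degree.

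A \textit{total BRST charge} is an odd solution
$$
\Omega=\int_MO\,,\qquad O=O_1+O_2+\cdots\,,\qquad \gh O=1\,,
$$
of the master equation, where $O_k$ has momentum degree $k$. Let $\mathcal Q$, $\omega_1$, $\Sigma$ be the objects that (\ref{data}) associates with $H=O$. Then $\omega_1$ is odd of ghost number $1$, $\Sigma$ is even of ghost number $2$, and
\begin{equation}\label{Qexp}
\mathcal Q=Q+(\text{terms of positive momentum degree})\,.
\end{equation}
In this section $Q$ denotes the \textit{classical BRST differential}, which is generated by $O_1$. The term $O_2$ contains the Lagrange structure.

Let $\mathcal F$ be a foliation by hypersurfaces, and let $\omega_1^{(1)}$ be the part of $\omega_1$ of momentum degree $1$. The hypothesis of \cite{Sh1} is that
\begin{equation}\label{hyp}
\omega_1\simeq h^\ast\omega_1^{(1)}\,,\qquad h^\ast=e^{L_X}\,,
\end{equation}
for a formal diffeomorphism $h$ of the graded manifold $J^\infty E$. Its generator $X=X_1+X_2+\cdots$ is thus even of ghost number $0$. It has positive momentum degree and is $\mathcal F$-evolutionary.\footnote{In \cite{Sh1} the field $X$ is only called vertical. However, classes modulo $\mathcal I+d\Lambda$ are graded there by $E_p=e^{\ad X}E_m$, where $E_m$ counts the momentum degree, and this presupposes that $E_p$ is $\mathcal F$-evolutionary. The part of $E_p$ of degree $j>0$ is $-jX_j$ plus commutators of the $X_i$ with $i<j$. By induction, $X$ is then $\mathcal F$-evolutionary as well.}

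A form has \textit{polyvector degree} $k$ if it is the image under $h^\ast$ of a form of momentum degree $k$. Write $\Sigma=\sum_k\Sigma_k$ for the expansion in polyvector degree. Let $\mathcal A$ be the space of Hamiltonian $(n-1)$-forms of polyvector degree $0$, taken modulo $\simeq$. For $a\in\mathcal A$ we have $|a|=\widetilde a+1$.

\subsection{The multibrackets}

\begin{thm}[\cite{Sh1}, Sec.~4.3]\label{main}
Every total BRST charge satisfies $\mathcal Q^2=0$, $i_{\mathcal Q}\omega_1\simeq\delta\Sigma$ and $(\Sigma,\Sigma)\simeq0$. Under the hypothesis (\ref{hyp}) the following statements hold as well.
\begin{itemize}
\item[(a)] The round bracket has polyvector degree $-1$, and $\Sigma_0\simeq0$. Thus, for a leaf $C$, the functional $S=\int_C\Sigma$ generates a weak Poisson structure: it is even, has ghost number $2$ and positive polyvector degree, and obeys $(S,S)=0$.

\item[(b)] The formula
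\begin{equation}\label{multi}
\{a_1,\ldots,a_k\}=(\cdots((\Sigma_k,a_1),a_2),\ldots,a_k)\,,\qquad k\geq1\,,
\end{equation}
defines operations on $\mathcal A$ of ghost number $2-k$. They are graded symmetric for the parity $|\cdot|$, and for all $m\geq1$
\begin{equation}\label{jac}
\sum_{k=1}^m\sum_{\sigma}\pm\{\{a_{\sigma(1)},\ldots,a_{\sigma(k)}\},a_{\sigma(k+1)},\ldots,a_{\sigma(m)}\}\simeq0\,,
\end{equation}
where $\sigma$ runs over the $(k,m-k)$-shuffles and $\pm$ is the Koszul sign.

\item[(c)] Setting the sources to zero is injective on $\mathcal A$ and takes the unary bracket to $-L_Q$. The operation $(-1)^{\widetilde a}\{a,b\}$ induces a graded Lie bracket on the cohomology of $\mathcal A$. In particular, the physical observables, that is, the classes of ghost number $0$, form a Lie algebra.
\end{itemize}
\end{thm}

\begin{proof}
The first sentence is Proposition~\ref{descent}. The rest follows from two changes of variables.

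\textit{Undoing $h$.} Apply Proposition~\ref{change} with $Y=-X$. This replaces $\omega_1$ by $\omega_1^{(1)}$ and the polyvector degree by the momentum degree. It changes neither the leading term in (\ref{Qexp}) nor the value of a form at zero sources. So we may assume that $h$ is the identity and $\omega_1$ is homogeneous of degree $1$.

Taking homogeneous parts in $i_{X_A}\omega_1\simeq\delta A$, we see that each component $A_k$ of a Hamiltonian form is Hamiltonian, its field being the part of $X_A$ of degree $k-1$. Hence the bracket has degree $-1$. For $A=\Sigma$, the expansion (\ref{Qexp}) gives $\delta\Sigma_0\simeq0$ and $X_{\Sigma_1}=Q$. Therefore $\Sigma_0\simeq0$ by (\ref{euler}), and $\{a\}\simeq-L_Qa$ by (\ref{br}). Since forms of degree $0$ do not contain the sources, this proves (a) and the first statement of (c).

\textit{Shifting the sources.} In proving (b) we adjoin odd constants and take arguments with $|a|=0$. For such $a\in\mathcal A$, choose $X_a$ of degree $-1$; it shifts the sources and their derivatives by functions of the fields. Put $D_a=-L_{X_a}$, so that $(A,a)\simeq D_aA$ by (\ref{br}).

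Apply Proposition~\ref{change} with $Y=-sX_a$, where $s$ is a formal parameter. It shows that $e^{sD_a}$ preserves the Hamiltonian forms and their bracket. In particular, $D_a$ maps Hamiltonian forms to Hamiltonian forms. Thus (\ref{multi}) is defined, equals $D_{a_k}\cdots D_{a_1}\Sigma_k$ and lies in $\mathcal A$. Its ghost number is as stated because $\gh X_a=\gh a-1$. It is symmetric because $[X_a,X_b]$ has degree $-2$ and so annihilates every coordinate.

The shifted form $\Sigma'=e^{sD_a}\Sigma$ still satisfies $(\Sigma',\Sigma')\simeq0$. As $|\Sigma'|=1$, the degree zero part of this equation is $2(\Sigma'_1,\Sigma'_0)\simeq0$, where
$$
\Sigma'_0\simeq\sum_{k\geq1}\frac{s^k}{k!}D_a^k\Sigma_k\,,\qquad
\Sigma'_1=\sum_{l\geq0}\frac{s^l}{l!}D_a^l\Sigma_{l+1}\,.
$$
The coefficient of $s^m/m!$ gives
$$
\sum_{k=1}^m\binom mk\{\underbrace{a,\ldots,a}_{m-k},\{\underbrace{a,\ldots,a}_{k}\}\}\simeq0\,.
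$$
Since $|a|=0$, the inner bracket moves to the first place without a sign, and we obtain (\ref{jac}) for $a_1=\cdots=a_m=a$. The left-hand side of (\ref{jac}) is symmetric and multilinear, so polarization completes the proof of (b).

Finally, (\ref{jac}) with $m=1,2$ says that the unary bracket is a differential and that the binary bracket passes to its cohomology. For $m=3$ and closed arguments, the terms with a ternary bracket are zero or exact, and the other three form the Jacobi identity. The factor $(-1)^{\widetilde a}$ converts the signs for the parity $|a|$ into those of a Lie bracket for the parity $\widetilde a$. This proves (c).
\end{proof}

\begin{rem}
The sign in $-L_Q$ is a convention and disappears if all the multibrackets are negated. As in \cite{Sh1}, the theorem is stated for local functionals. To include their products, extend (\ref{multi}) to the symmetric algebra of $\mathcal A$ by the Leibniz rule. The left-hand side of (\ref{jac}) is then a Schouten square, and so a derivation in each argument. It vanishes on the generators and hence everywhere, which gives a $P_\infty$-algebra.
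\end{rem}

\subsection{Example: the hypothesis is not automatic}
It was suggested in \cite[Remark~4.1]{Sh1} that (\ref{hyp}) might follow from the properness of the classical BRST differential. Without further conditions it does not. Take $M=\mathbb R$, an even field $q$ of ghost number $0$, an odd field $\eta$ of ghost number $-1$, their sources $\bar q$, $\bar\eta$, and
$$
O=\bar\eta\,(q+\ddot{\bar q})\,dt\,.
$$
The term $O_1=\bar\eta q\,dt$ generates the Koszul resolution of the equation $q=0$, so it is proper. The master equation holds because $\frac12i^2_{\mathcal Q}\omega=\pm\bar\eta\ddot{\bar\eta}\,dt=\pm d(\bar\eta\dot{\bar\eta})$. Integration by parts gives
$$
\omega_1=\pm(\delta\bar\eta\wedge\delta\dot{\bar q}-\delta\dot{\bar\eta}\wedge\delta\bar q)\neq0\,,\qquad \omega_1^{(1)}=0\,.
$$
In horizontal degree zero the relation $\simeq$ is equality, so no $h$ satisfies (\ref{hyp}).

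Here $O_2$ can be removed by the canonical transformation $q\mapsto q-\ddot{\bar q}$. The example therefore leaves open whether (\ref{hyp}) can always be achieved by passing to an equivalent charge.

\appendix

\section{Conventions and a lemma on source forms}\label{A}

Let $(x^j,\phi^a_I)$ be adapted coordinates on $J^\infty E$, with $I$ a symmetric multi-index. Every form comes from a finite jet bundle; for formal series this is required of each homogeneous component. The horizontal differential is $d=dx^j\wedge\partial_j$, where the total derivative $\partial_j$ sends $\phi^a_I$ to $\phi^a_{Ij}$ and $\delta\phi^a_I$ to $\delta\phi^a_{Ij}$.

Signs are governed by the sum of the Grassmann parity and the form degree, and all commutators are graded. The differentials $d$ and $\delta$ are odd and anticommute. For a vertical field $X$, the contraction $i_X$ has parity $\widetilde X+1$, and we put $L_X=[i_X,\delta]$. The Cartan relations
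\begin{equation}\label{cartan}
[i_X,i_Y]=[L_X,\delta]=0\,,\quad[L_X,i_Y]=i_{[X,Y]}\,,\quad[L_X,L_Y]=L_{[X,Y]}
\end{equation}
are equalities of derivations, checked on functions and on the $\delta\phi^a_I$. The field $X$ is \textit{evolutionary} if $[i_X,d]=0$, that is, if $X\phi^a_I=\partial_I(X\phi^a)$.

A form $\alpha\in\Lambda^{1,q}$ has \textit{order at most $k$} if locally
$$
\alpha=\sum_{|I|\leq k}\alpha^I_a\wedge\delta\phi^a_I\,,\qquad\alpha^I_a\in\Lambda^{0,q}\,.
$$
Its \textit{symbol} in order $k$ is the polynomial $\sigma_a(\xi)=\sum_{|I|=k}\xi_I\alpha^I_a$ in a covector $\xi=\xi_jdx^j$. The symbol does not depend on the chart, since $\delta\phi^a_I$ transforms as a tensor up to terms of lower order. By a partition of unity on $M$, every such polynomial is the symbol of a global form. A \textit{source form} is a $(1,n)$-form of order zero.

\begin{lemma}\label{order}
Let $\alpha\in\Lambda^{1,q}$ with $q<n$. If $d\alpha$ has order zero, in particular if it is a source form or vanishes, then $\alpha$ is $d$-exact.
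\end{lemma}

\begin{proof}
Let $\alpha$ have order at most $k$ and symbol $\sigma$. The symbol of $d\alpha$ in order $k+1$ is $\xi\wedge\sigma$, so $\xi\wedge\sigma=0$. Apply the chart-independent operator $\kappa=\sum_j\iota_j\,\partial/\partial\xi_j$, where $\iota_j$ is the contraction that removes $dx^j$. The Leibniz rule gives
$$
0=\kappa(\xi\wedge\sigma)=(n-q+k)\,\sigma-\xi\wedge\kappa\sigma\,.
$$
If $k=0$, then $\kappa\sigma=0$ and so $\alpha=0$. If $k>0$, choose $\beta\in\Lambda^{1,q-1}$ of order at most $k-1$ with symbol $\kappa\sigma/(n-q+k)$; for $q=0$ take $\beta=0$. Then $\alpha-d\beta$ has order at most $k-1$ and the same differential as $\alpha$. Induction on $k$ finishes the proof.
\end{proof}

\end{document}
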